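\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\Ber}{\operatorname{Bernoulli}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Rran}{\mathfrak R^{\mathrm{ran}}}
\newcommand{\Rfix}{\mathfrak R^{\mathrm{fix}}}

\title{Link probabilities from aggregated relational data:\\
how many questions does one network need?}
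\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many count questions are needed to estimate the link
probabilities of a network when the questions may refer to arbitrary,
overlapping lists of nodes. Edges among $n$ nodes are independent. Their
probability matrix has rank at most $k$, where $k\ge3$, and entries at
most $\rho$, where $n\rho\ge\log n$. No eigenvalue gap, balance or
alignment is assumed. If the $K$ lists may be drawn at random, the
minimax squared error relative to $\rho^2$, over all questionnaires and
estimators, is within absolute constants of
\[
 \min\Big\{1,\ \frac{k}{n\rho}+\frac{k\ell}{K\log(\ee+K/\ell)}\Big\},
 \qquad \ell=\log(\ee/\rho).
\]
If the lists are fixed and $\rho\le1/2$ is constant, the threshold for
uniform consistency is $\sqrt{kn}$ questions, up to a factor $\log^3n$.
Any equal partition attains it in polynomial time. Both lower bounds
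hold for exact counts and for every system of lists.
\end{abstract}

\section{Introduction}

A survey team holds the roster of a town with $n$ residents and may print
$K$ lists of names. Each resident says how many contacts he or she has on
each list. The answers are aggregated relational data (ARD), which
\citet{breza20} proposed as a cheap replacement for a network census.
The team wants the probability of a link between each named pair. It
assumes only that the matrix of these probabilities has rank at most $k$.
This covers block models, their degree-corrected and mixed-membership
versions, and random dot product graphs.

How large must $K$ be, and which lists should be printed?
\citet{tseng26} answers the first question for lists that divide the
roster equally and two communities with known link probabilities
$1/2\pm\kappa$. Uniform consistency then holds exactly when
$K/n^{2/3}\to\infty$. That result leaves open whether the obstacle comes
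from the model, from the partition, or from counting itself. We optimize
over all lists and allow all matrices of rank at most $k$.

The answer depends on whether the lists may be drawn at random. If they
may, we find the minimax risk up to absolute constants. Suppose the link
probabilities are at most $\rho$, and put $\ell=\log(\ee/\rho)$. Then
$K$ questions are worth as much as a census of a network in which each
resident has about $(K/\ell)\log(\ee+K/\ell)$ contacts, until this number
reaches $n\rho$. At bounded rank, consistency holds exactly when
$K/\ell\to\infty$. An optimal questionnaire spends all its questions on
a small random sample of names, arranged in overlapping lists.

If the lists are fixed, the population may be unfavorable to them. In a
dense network, no questionnaire with much fewer than $\sqrt{kn}/\log^3n$
questions is uniformly consistent. When the probabilities are at most
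$1/2$, every equal partition with $K/\sqrt{kn}\to\infty$ is uniformly
consistent. At bounded rank, the exponent $2/3$ can thus occur only if
probabilities above $1/2$ are allowed, and we show that it is the worst
exponent for equal partitions when they stay away from one.

\paragraph{Why overlapping lists are difficult.}
A partition splits the reports into independent blocks and makes the
members of a group interchangeable. General lists have neither property.
Exact counts also carry arithmetic information that a Gaussian
approximation misses. For example, $O(n/\log n)$ well-chosen lists
determine the entire graph \citep{er63}. We control these effects with
three inequalities that hold for every questionnaire. The first bounds
how well the reports predict single edges. The second bounds the
dependence between the reports at the two ends of the edges. The third
shows that, apart from a few linear statistics, one respondent's answers
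say little about his or her link probabilities.

\paragraph{Related work.}
\citet{alidaee20} use independent random traits in a dense network and
bound the mean squared error by the effective rank divided by $K$. They
expect a similar rate from any procedure and leave open how ARD should be
collected. Theorem~\ref{thm:ran} confirms the rate $k/K$ for dense
networks up to a factor $\log K$, shows that this factor can be gained,
and gives the sparse rate. \citet{breza23} and \citet{dw26a} prove
consistency when the given traits separate the mean responses.
\citet{dw26b} find the exact community recovery threshold for a given
design with a fixed number of questions. These papers and \citet{tseng26}
do not give lower bounds that hold for the best choice of $K$ lists.

Our randomized questionnaire uses classical coin-weighing designs
\citep{er63,gk00} to reduce the problem to estimation from sampled
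columns of the adjacency matrix. That problem is studied by \citet{wlz18}
and \citet{cl23}. We need a version with no logarithmic loss and no
conditions on the spectrum. Our estimators for a partition use the
covariance and the mixed third moment created by a shared edge, as in
\citet{tseng26}; see also \citet[Remark~4.7]{dw26a}. The idea of replacing
an integer linear observation by a real one through lattice smoothing
appears in \citet{glwyz25}, for discrete Gaussian inputs of large
variance. Our inputs are Bernoulli, and the smoothing noise has to be
paid for. We make it affordable with the reverse Minkowski theorem of
\citet{rs24}.

\section{Questionnaires, loss and minimax rates}\label{sec:model}

For $3\le k\le n$ and $0<\rho\le1$, let $\mathcal P(k,\rho)$ be the set
of symmetric $n\times n$ matrices $P=(p_{ij})$ of rank at most $k$ with
entries in $[0,\rho]$. The adjacency matrix $A$ is symmetric with zero
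diagonal, and $A_{ij}\sim\Ber(p_{ij})$ independently for $i<j$. A
questionnaire is any matrix $T\in\{0,1\}^{n\times K}$. Its columns are
the lists, and its row $t_j$ records the lists that contain node $j$. The
estimator knows $k,\rho,T$ and observes $Y=AT$. The loss is
\[
 L(\widehat P,P)=\frac1{\rho^2n(n-1)}\sum_{i\ne j}(\widehat p_{ij}-p_{ij})^2 .
\]
The zero estimator has loss at most one. Define
\[
 \Rfix=\min_T\inf_{\widehat P}\sup_{P\in\mathcal P(k,\rho)}\E_PL(\widehat P,P),
 \qquad
 \Rran=\inf_\nu\inf_{\widehat P}\sup_{P\in\mathcal P(k,\rho)}
        \E_{T\sim\nu}\E_PL(\widehat P,P),
\]
where $\nu$ ranges over laws of a questionnaire drawn independently of
the graph. Put
\[
 \ell=\log(\ee/\rho),\qquad w=\frac K\ell\log\Big(\ee+\frac K\ell\Big).
\]

\begin{theorem}[Randomized questionnaires]\label{thm:ran}
If $n\rho\ge\log n$, then for all $K\ge1$ and $3\le k\le n$,
\[
 \Rran\asymp\min\Big\{1,\ \frac k{n\rho}+\frac kw\Big\},
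\]
with absolute constants in both directions.
\end{theorem}

Taking $K=n$ shows that the minimax risk with the whole graph observed
has order $\min\{1,k/(n\rho)\}$. Solving for $K$ gives the following.

\begin{corollary}[Consistency and census accuracy]\label{cor:ran}
Let $n\to\infty$ with $d=n\rho\ge\log n$. For bounded $k$, $\Rran\to0$
if and only if $K/\ell\to\infty$. For $k=o(d)$, $\Rran$ has the order of
the risk with the whole graph observed if and only if
$K\gtrsim d\ell/\log d$.
\end{corollary}

An equal partition consists of $K\le n$ disjoint lists that cover the
roster and whose sizes differ by at most one.

\begin{theorem}[Fixed questionnaires]\label{thm:fix}
Fix $\rho\in(0,1]$. There are $c,C>0$ depending only on $\rho$ such that
the following hold for all $3\le k\le n$.
\begin{enumerate}
\item[(a)] If $1\le K\le c\sqrt{kn}/\log^3n$, then $\Rfix\ge c$.
\item[(b)] If $\rho\le1/2$, then for every equal partition a
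polynomial-time estimator satisfies
\[
 \sup_{P\in\mathcal P(k,\rho)}\E_PL(\widehat P,P)\le C(kn/K^2)^{1/3}.
\]
\end{enumerate}
\end{theorem}

\begin{proposition}[Probabilities above one half]\label{prop:half}
Fix $k$ and $\rho<1$. If $K/(n\log n)^{2/3}\to\infty$, then equal
partitions allow uniformly consistent estimation over $\mathcal P(k,\rho)$.
\end{proposition}

For $\rho>1/2$, the two-community model of \citet{tseng26} shows that the
exponent $2/3$ in Proposition~\ref{prop:half} cannot be lowered.

Throughout, $q=\rho/2$. Constants $c,C$ may change from line to line.
They are absolute in the proof of Theorem~\ref{thm:ran} and may depend on
$\rho$ elsewhere. Unmarked norms are Euclidean or operator norms. We
write $H$ for entropy, discrete or differential, $I$ for mutual
information, and $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$. We also apply $h$ to
random variables, meaning their laws. For independent $U,X$ and a fixed
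vector $t$,
\begin{equation}\label{eq:increment}
 H(U+Xt)-H(U)=I(X;U+Xt).
\end{equation}
By data processing this increment can only decrease when independent
noise is added to $U$. If $X\sim\Ber(p)$ with $p\le1/2$, then
$\KL\ge h^2$ and the triangle inequality give
\begin{equation}\label{eq:hell}
 I(X;U+Xt)\ge\tfrac p2\,h^2(U,U+t).
\end{equation}
For independent $X_1,X_2,\ldots$ we have
$\sum_iI(X_i;Y)\le I(X_1,X_2,\ldots;Y)$, which we call superadditivity.

\section{Information in arbitrary counts}\label{sec:information}

A pair $e=\{i,j\}$ that is linked adds to $Y$ the $n\times K$ matrix
$t_e$ with $t_j$ in row $i$, $t_i$ in row $j$ and zeros elsewhere. Let
the $X_e$ be independent $\Ber(q)$ variables. For a set $F$ of pairs put
\[
 Y_F=\sum_{e\in F}X_et_e,\qquad V_e(F)=\Var\E(X_e\mid Y_F).
\]

\begin{proposition}[Variance explained by the reports]\label{prop:explained}
For every questionnaire and every $F$, we have $\sum_{e\in F}V_e(F)\le Cnw$.
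\end{proposition}

The bound per node does not involve the lengths of the lists. A long list
produces a count of large entropy, but this entropy says little about
single edges. The proof is in Appendix~\ref{app:explained}.

\paragraph{The lower bound in Theorem~\ref{thm:ran}.}
We use a prior that does not depend on $T$, so it suffices to treat each
$T$ separately. Divide the roster into halves $N_1,N_2$. Take
$r=\lfloor(k-1)/2\rfloor$ disjoint classes $\mathcal K_1,\ldots,\mathcal K_r$
of size $\lfloor|N_2|/r\rfloor$ in $N_2$. For independent fair signs
$u_{i\alpha},v_j$ and a number $0<\theta\le1$, set
\[
 p_{ij}=p_{ji}=q\big(1+\tfrac\theta2u_{i\alpha}v_j\big),
 \qquad i\in N_1,\ j\in\mathcal K_\alpha .
\]
All other entries equal $q$. The rank is at most $2r+1\le k$. Generate the
graph by marking each pair independently with probability $1/2$. A marked
pair $e$ is $\Ber(q)$ and an unmarked pair is $\Ber(2p_e-q)$.

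Fix $(i,\alpha)$ and let $F$ be the set of marked pairs outside
$\{i\}\times\mathcal K_\alpha$. For $s\in\{-1,1\}^{\mathcal K_\alpha}$,
let $Q_s$ be the law of
$(F,\,Y_F+\sum_{j\in\mathcal K_\alpha}A_{ij}t_{\{i,j\}})$ when
$p_{ij}=q(1+\theta s_j/2)$. Given $v$ and all other entries of $u$, the
two laws of $Y$ for $u_{i\alpha}=\pm1$ arise from $Q_s$ and $Q_{-s}$,
with $s=v_{\mathcal K_\alpha}$, through the same Markov kernel. Let
$\eta_{i\alpha}$ be the prior mean of their squared Hellinger distance.
Write $s^j$ for $s$ with sign $j$ reversed. The inequality of
\citet{enflo69}, which follows from the Walsh expansion of
$s\mapsto\sqrt{Q_s}$, gives
\[
 \eta_{i\alpha}\le\E_sh^2(Q_s,Q_{-s})
 \le\sum_{j\in\mathcal K_\alpha}\E_sh^2(Q_s,Q_{s^j}).
\]

To bound one term, let $e=\{i,j\}$. Reveal the set $F'$ of all marked
pairs other than $e$, and the values of the unmarked pairs other than $e$.
Let $f_0,f_1$ be the laws of $Y_{F'}$ and $Y_{F'}+t_e$ given $F'$, and put
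$f=(1-q)f_0+qf_1$. The two remaining laws are
$f\pm\frac{q\theta}2(f_1-f_0)$, and
$V_e(F'\cup\{e\})=q^2(1-q)^2\sum(f_1-f_0)^2/f$. Hence
$h^2(Q_s,Q_{s^j})\le2\theta^2\E V_e(F'\cup\{e\})$. If $F^*$ is the set of
all marked pairs, then
\[
 \sum_{i,\alpha}\eta_{i\alpha}
 \le4\theta^2\,\E\sum_{e\in F^*}V_e(F^*)
 \le C\theta^2n\min\{w,n\rho\},
\]
by Proposition~\ref{prop:explained} and the trivial bound $V_e\le q$.

Choose $\theta^2=\min\{1,\,ck/\min\{w,n\rho\}\}$, with $c$ so small that
the $\eta_{i\alpha}$ average at most $1/4$. Total variation is at most
$h$, so every guess of $u_{i\alpha}$ from $(Y,v)$ is wrong with
probability at least $(1-\sqrt{\eta_{i\alpha}})/2$. Apply this to the
sign of $v_j(\widehat p_{ij}-q)$ for each $j\in\mathcal K_\alpha$. A
wrong guess forces $|\widehat p_{ij}-p_{ij}|\ge q\theta/2$. These pairs
form a fixed fraction of all pairs, so the Bayes risk is at least
$c\theta^2$. \qed

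\medskip
Against a fixed questionnaire the prior may depend on $T$. We will choose
it to cancel the information in the mean responses. The next two results
bound what is left.

\begin{proposition}[Dependence through shared edges]\label{prop:shared}
Let $N_1,N_2$ be disjoint sets of nodes, with $p_{ij}\in[\rho/4,3\rho/4]$
on $N_1\times N_2$. Put $R_i=\sum_{j\in N_2}A_{ij}t_j$ for $i\in N_1$ and
$R^*_j=\sum_{i\in N_1}A_{ij}t_i$ for $j\in N_2$. Then
$I(R;R^*)\le CK^2\log^2n$.
\end{proposition}

\begin{proof}
Insert the entries of the block in lexicographic order, and compute
$R,R^*$ from those inserted so far. The $R_i$ are independent and so are
the $R_j^*$, whence $I(R;R^*)=\sum_iH(R_i)+\sum_jH(R^*_j)-H(R,R^*)$. By
\eqref{eq:increment}, inserting $X=A_{ij}$ changes this quantity by
\[
 I(X;R_i)+I(X;R_j^*)-I(X;R,R^*)
 \le I(X;R_i)+I(X;R_j^*)-I(X;R_i,R_j^*)=I(R_i;R_j^*).
\]
The equality holds because $R_i$ and $R_j^*$ are independent given $X$.
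Let $f_x,g_x$ be their laws given $X=x$, let $f,g$ be their marginal
laws, and write $p=p_{ij}$. Their joint law is
$f\otimes g+p(1-p)(f_1-f_0)\otimes(g_1-g_0)$. We have
$f\ge p(1-p)(f_0+f_1)$, and likewise for $g$. Bounding mutual information
by chi-square divergence therefore gives
\[
 I(R_i;R_j^*)\le\sum\frac{(f_1-f_0)^2}{f_0+f_1}\sum\frac{(g_1-g_0)^2}{g_0+g_1}
 \le4h^2(f_0,f_1)h^2(g_0,g_1).
\]

Every entry can be generated as a fair coin with probability $\rho/2$ and
as some other Bernoulli variable otherwise. Let $F\subseteq N_2$ contain
each node independently with probability $\rho/2$. For fair coins $X_l$
put $U_j=\sum_{l\in F,\,l<j}X_lt_l$. Convexity and data processing give
$h^2(f_0,f_1)\le\eta_j:=\E_Fh^2(U_j,U_j+t_j)$, with the laws taken given
$F$. This bound does not depend on $i$. By \eqref{eq:hell} and
telescoping,
\[
 \sum_j\eta_j\le4\sum_j\E_F\{H(U_j+X_jt_j)-H(U_j)\}
 =\frac8\rho\,\E_FH\Big(\sum_{l\in F}X_lt_l\Big)\le\frac8\rho K\log(n+1).
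\]
In the same way $h^2(g_0,g_1)\le\eta_i^*$, with the same bound on
$\sum_i\eta_i^*$. Sum $4\eta_j\eta_i^*$ over the block.
\end{proof}

\begin{proposition}[One respondent]\label{prop:one}
Let $n\ge24$ and let $N$ be a set of at least $n/3$ nodes. There are a set
$J\subseteq N$ with $|J|\ge|N|/2$ and vectors $(a_j)_{j\in J}$ of length
at most one, in a Euclidean space of dimension at most $CK\log n$, with
the following property.

Let $s$ be random and $x=x(s)\in[-\rho/4,\rho/4]^J$. Suppose either that
$x$ has independent coordinates, or that $s$ is uniform on a product of
intervals $[-1,1]$ and $x(\cdot)$ is $1$-Lipschitz. Put $x_j=0$ outside
$J$. Given $s$, let $X_j\sim\Ber(q+x_j)$ be independent, and let
$R=\sum_{j\in N}X_jt_j$. Then, for every discrete function $D$ of $s$ and
every function $g$,
\[
 I(s;R\mid D)\le\frac{CK^2\log^5n}n
   +\E\Big\|\sum_{j\in J}x_ja_j-g(D)\Big\|^2 .
\]
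\end{proposition}

The vectors $a_j$ depend only on $T$, $N$ and $\rho$. They include the
linear statistics that can be read from the counts by arithmetic, in
addition to the counts themselves. The proof is in Appendix~\ref{app:one}.

\paragraph{Proof of Theorem~\ref{thm:fix}(a).}
The hypothesis gives $K\le cn/\log^3n$, and it forces $n$ to be large when
$c$ is small. Fix $T$ and apply Proposition~\ref{prop:one} to the two
halves $N_1,N_2$ of the roster. This gives sets $J_1,J_2$ and vectors
$a_i,a_j$. Let $\mathsf A$ have rows $a_j$, $j\in J_2$, and put
\[
 \Gamma=\mathsf A(\mathsf A^\top\mathsf A+n^{-2}I)^{-1}\mathsf A^\top,
 \qquad \Pi=I-\Gamma .
\]
Deleting row $j$ multiplies $\det(I+n^2\mathsf A^\top\mathsf A)$ by
$1-\Gamma_{jj}$, and the logarithm of this determinant lies between $0$
and $CK\log^2n$. After at most $CK\log^3n$ deletions, recomputing
$\Gamma$ each time, we thus have $\Gamma_{jj}\le1/(2000\log n)$ for all
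remaining $j$. Keep the name $J_2$ for the remaining set, which has at
least $n/8$ nodes. Then
\begin{equation}\label{eq:Pi}
 \|\Pi\|\le1,\qquad\|\mathsf A^\top\Pi\|\le1/n,\qquad
 \sum_l\Gamma_{jl}^2\le\Gamma_{jj}\le1/(2000\log n).
\end{equation}

Partition $J_2$ into $r=\min\{\lfloor(k-1)/2\rfloor,|J_2|\}\asymp k$
classes whose sizes differ by at most one, and let $\alpha(j)$ be the
class of $j$. Take $u$ uniform on $\{-1,1\}^{J_1\times r}$ and,
independently, $v$ uniform on $[-1,1]^{J_2}$. For each $i\in J_1$ the
vector $s_i=(u_{i\alpha(j)}v_j)_j$ is uniform on $[-1,1]^{J_2}$. Let $x_i$
be $\frac\rho8\Pi s_i$ with its coordinates clipped to $[-\rho/4,\rho/4]$.
Set $p_{ij}=p_{ji}=q+x_{ij}$ on $J_1\times J_2$, and let all other entries
equal $q$. By \eqref{eq:Pi} and Hoeffding's inequality, the event
\[
 \mathcal G=\{|(\Gamma s_i)_j|\le1/8\text{ for all }i,j\}
\]
fails with probability at most $n^{-10}$. On $\mathcal G$ nothing is
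clipped, so $P$ has rank at most $2r+1$ and lies in $\mathcal P(k,\rho)$.

The edges within each half are independent of everything else. In the
notation of Proposition~\ref{prop:shared}, subadditivity of entropy gives
\begin{equation}\label{eq:split}
 I(u;Y\mid v)\le I(u;R,R^*\mid v)
 \le I(u;R\mid v)+I(u;R^*\mid v)+I(R;R^*\mid u,v).
\end{equation}
The last term is at most $CK^2\log^2n$. The first is at most
$\sum_{i\in J_1}I(s_i;R_i)$. On $\mathcal G$ we have
$\|\sum_jx_{ij}a_j\|^2\le1/n$ by \eqref{eq:Pi}, and this squared norm is
always at most $n^2$. The Lipschitz case of Proposition~\ref{prop:one},
with $D$ constant and $g=0$, gives $I(u;R\mid v)\le CK^2\log^5n$.

For the second term let $D$ list the $r$ vectors
$\sum_{i\in J_1}u_{i\alpha}a_i$, each rounded to Euclidean accuracy $1/n$.
Then $H(D)\le CrK\log^2n$. Condition on $v$. For each $j$ the variables
$x_{ij}$, $i\in J_1$, are independent. On $\mathcal G$ they equal
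$\sum_\alpha u_{i\alpha}\beta_{j\alpha}$, where the coefficients depend
only on $v$ and $\sum_\alpha|\beta_{j\alpha}|\le\sum_l|\Pi_{jl}|\le\sqrt n$.
Hence $\sum_\alpha\beta_{j\alpha}D_\alpha$ approximates $\sum_ix_{ij}a_i$
with squared error at most $1/n$ on $\mathcal G$, and at most $Cn^3$
always. The independent case of Proposition~\ref{prop:one}, averaged over
$v$, gives
\[
 I(u;R^*\mid v)\le H(D)+\sum_{j\in J_2}I(u;R_j^*\mid D,v)
 \le CrK\log^2n+CK^2\log^5n .
\]

For small $c$, \eqref{eq:split} is therefore at most $r|J_1|/64$. By
superadditivity, $I(u_{i\alpha(j)};Y\mid v)$ averages at most $1/32$ over
$J_1\times J_2$. Pinsker's inequality shows that the sign of
$v_j(\widehat p_{ij}-q)$ differs from $u_{i\alpha(j)}$ with average
probability at least $3/8$. With average probability at least
$1/8-n^{-10}$, this error occurs together with $\mathcal G$ and
$|v_j|\ge1/4$. In that case $|\widehat p_{ij}-p_{ij}|\ge\rho/64$. Thus
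$\E(L\mathbf 1_{\mathcal G})$ is bounded below by a positive constant,
and so is the supremum of the risk over $\mathcal P(k,\rho)$. \qed

\section{Learning the probabilities from the counts}\label{sec:upper}

\paragraph{Reading the contacts with a sample.}
Let $S$ be a set of $s\le n$ nodes, with $s\rho\ge1$. Call a node light
for $S$ if it has at most $2s\rho$ contacts in $S$. By Chernoff's bound
each node is light with probability at least $1-\ee^{-s\rho/3}$. One
question about $S$ itself identifies the light nodes. The following
standard argument \citep{er63,gk00} recovers their contacts in $S$.

Two possible contact vectors of a light node differ by a vector in
$\{0,\pm1\}^s$ with $b\le b_0=\min\{s,4s\rho\}$ nonzero entries. There are
at most $(2\ee s/b)^b$ such vectors. Each sums to zero over a uniformly
random subset of $S$ with probability at most
$2^{-b}\binom b{\lfloor b/2\rfloor}\le(1+b)^{-1/2}$. By a union bound, some
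family of $K_0$ subsets detects all of them, provided
$K_0\ge4b\log(2\ee s/b)/\log(1+b)$ for $1\le b\le b_0$. Both
$\sqrt b\log(2\ee s/b)$ and $\sqrt b/\log(1+b)$ are at most a constant
times their values at $b_0$. So
\begin{equation}\label{eq:weigh}
 C\,s\rho\,\ell/\log(1+s\rho)
\end{equation}
questions reveal the contacts in $S$ of every light node.

\paragraph{The upper bound in Theorem~\ref{thm:ran}.}
Let $c_0$ be a small absolute constant. If $c_0w<2$, use the zero
estimator. Otherwise put $s=\lfloor\min\{n,c_0w/\rho\}\rfloor$. Then
$s\rho\ge1$, $s\rho\asymp\min\{n\rho,w\}$, and \eqref{eq:weigh} is at most
$C\sqrt{c_0}\,K\le K/2$. Draw two independent ordered samples $S_1,S_2$
of size $s$, each without replacement, and ask the above questions about
both. We show that the risk is at most $Ck/(s\rho)$. We use
$\E\|A-P\|^2\le Cn\rho$. This holds because $\|A-P\|\le C\sqrt{n\rho}$
with probability at least $1-n^{-2}$ when $n\rho\ge\log n$
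\citep[Theorem~5.2]{lr15}.

The first sample supplies a subspace. Let $B$ consist of the columns of
$P$ in $S_1$. Let $\widetilde B$ consist of the same columns of $A$, with
the rows of nodes that are not light for $S_1$ set to zero. With
$\lambda=n\rho$,
\[
 \E(\|\widetilde B-B\|^2\mid S_1)\le Cn\rho+2ns\rho^2\ee^{-s\rho/3}\le C\lambda .
\]
Let $U$ be spanned by the $\min\{k,s\}$ leading left singular vectors of
$\widetilde B$, and let $\Pi_U^\perp$ project onto its orthogonal
complement. Since $\rank B\le k$, we have
$\|\Pi_U^\perp B\|\le2\|\widetilde B-B\|$. For a column $x$ of $P$ it
follows that
\[
 \E(\|\Pi_U^\perp x\|^2\mid S_1)
 \le C\min_\beta\{\|x-B\beta\|^2+\lambda\|\beta\|^2\}
 =C\lambda\,x^\top(BB^\top+\lambda I)^{-1}x .
\]
The last quadratic form sums to at most $k$ over the columns in $S_1$.
For another column it is at most
$2x^\top(BB^\top+xx^\top+\lambda I)^{-1}x$, because $\|x\|^2\le\lambda$.
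For a uniform column outside $S_1$ this has mean at most $2k/(s+1)$, by
exchangeability of the $s+1$ columns, as in \citet{mr22}. Thus
\begin{equation}\label{eq:subspace}
 \E\|\Pi_U^\perp P\|_F^2\le Ckn^2\rho/s .
\end{equation}

The second sample is used for regression on $U$. We enter the missing
response as zero, a device from online regression \citep[see][]{fw02}.
For a set $F$ of $s$ nodes, let $\mathsf H^F$ project $\R^F$ onto the
restriction of $U$ to $F$. Let $F_j$ consist of $j$ and the first $s-1$
other members of $S_2$. Put
\[
 \widetilde p_{ij}=\sum_{l\in F_j\setminus\{j\}}\mathsf H^{F_j}_{jl}A_{il}.
\]
Set $\widehat p_{ij}=\widetilde p_{ij}$ if $i$ is light for $S_2$, and
$\widehat p_{ij}=0$ otherwise. For uniform $j$, the pair $(F_j,j)$ is a
uniform set $F$ of size $s$ with a uniform element, independent of
$(A,U)$. Writing $A_F,P_F$ for the rows in $F$ and $\mathsf H=\mathsf H^F$,
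we obtain
\[
 \E\|\widetilde P-P\|_F^2=\frac ns\,
 \E\big\|\mathsf H(A_F-P_F)-(I-\mathsf H)P_F
        -\operatorname{diag}(\mathsf H)A_F\big\|_F^2 .
\]
The three matrices have squared Frobenius norms at most $k\|A-P\|^2$,
$\|(\Pi_U^\perp P)_F\|_F^2$ and $k(2\|A-P\|^2+2n\rho^2)$, respectively.
With \eqref{eq:subspace} this gives
\[
 \E\|\widehat P-P\|_F^2\le Ckn^2\rho/s+n^2\rho^2\ee^{-s\rho/3}
 \le Ckn^2\rho/s .
\]
Divide by $\rho^2n(n-1)$. \qed

\paragraph{Multiplying reciprocal reports.}
We now prove Theorem~\ref{thm:fix}(b). Let $g(i)$ be the group of node
$i$, let $m=\lceil n/K\rceil$, and put
$\epsilon=m\sqrt{k/n}\le2\sqrt{kn}/K$. We may assume $\epsilon\le1$. For
$n\times K$ matrices $X,X'$ define
\[
 [X,X']_{ij}=X_{i,g(j)}X'_{j,g(i)}\quad\text{if }g(i)\ne g(j),
\]
with zero entries within groups. Write $X_{gh}$ for the part of column
$h$ in group $g$. Let $\xi=Y-\E Y$ and $\kappa_2(p)=p(1-p)$. Only the edge
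$\{i,j\}$ enters both factors of $[\xi,\xi]_{ij}$, so
$\E[\xi,\xi]=\kappa_2(P)$. Here and below $\kappa_2$ acts on the entries
between groups, and the entries within groups are set to zero.

Let $\|Q\|_{\rm fac}$ be the least value of
$\max_i\|y_i\|\max_j\|z_j\|$ over representations
$Q_{ij}=\langle y_i,z_j\rangle$. Let $\|M\|_\square$ be the maximum of
$x^\top My$ over sign vectors $x,y$. John's theorem and Grothendieck's
inequality give \citep[see][]{lmss07}
\begin{equation}\label{eq:groth}
 \|Q\|_{\rm fac}\le\sqrt{\rank Q}\,\max_{i,j}|Q_{ij}|,\qquad
 \langle M,Q\rangle\le2\|M\|_\square\|Q\|_{\rm fac}.
\end{equation}
So $P$ belongs to the set $\mathcal C$ of symmetric matrices with entries
in $[0,\rho]$ and $\|Q\|_{\rm fac}\le\sqrt k$.

Let $\widehat\xi$ be $Y$ minus its best approximation $\widehat\mu$ of
rank at most $k$, and let $M=[\widehat\xi,\widehat\xi]$. The estimator
minimizes
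\[
 \sum_{g(i)\ne g(j)}\big(\tfrac12Q_{ij}^2-\tfrac13Q_{ij}^3-M_{ij}Q_{ij}\big)
\]
over $Q\in\mathcal C$, to additive accuracy one. The objective is convex
because $\rho\le1/2$, and $\mathcal C$ has a semidefinite description, so
this takes polynomial time. On $[0,1/2]$ the function $\kappa_2$ increases
and $|\kappa_2(t)-\kappa_2(p)|\ge(t-p)^2$. Comparing the objective at
$\widehat P$ and at $P$ gives
\begin{equation}\label{eq:basic}
 \tfrac13\sum_{g(i)\ne g(j)}|\widehat p_{ij}-p_{ij}|^3
 \le1+\sup_{\Delta\in\mathcal C-\mathcal C}\langle M-\kappa_2(P),\Delta\rangle .
\end{equation}

Each of the following estimates fails with probability at most
$C\ee^{-n}$. A net argument gives $\|A-P\|\le C\sqrt n$, and
$\|T\|=\sqrt m$. Hence $\delta=PT-\widehat\mu$ has rank at most $2k$ and
$\|\delta\|_F\le C\sqrt{knm}$. Apart from each node's report on its own
group, $\widehat\xi=\xi+\delta$. So $M$ is the sum of $[\xi,\xi]$,
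$[\delta,\delta]$, $[\delta,\xi]$ and the transpose of the last matrix.

For sign vectors,
$x^\top[\xi,\xi]y=\sum_{g\ne h}(x_g^\top\xi_{gh})(y_h^\top\xi_{hg})$.
Each factor is sub-Gaussian on the scale $m$, and different unordered
pairs of groups are independent. Bernstein's inequality and a union bound
over $x,y$ give
\begin{equation}\label{eq:bern}
 \|[\xi,\xi]-\kappa_2(P)\|_\square\le Cm^2(K\sqrt n+n).
\end{equation}
By \eqref{eq:groth}, this term contributes at most $C\epsilon n^2$ to
\eqref{eq:basic}. Every block of $\Delta$ has operator norm at most $m$, so
$\langle[\delta,\delta],\Delta\rangle\le m\|\delta\|_F^2\le C\epsilon^2n^2$.

For the cross term define the seminorm
$\Phi(D)=\sup_\Delta\langle[D,\xi],\Delta\rangle$, and fix $D$ with
$\|D\|_F=1$. The variable $x^\top[D,\xi]y$ is sub-Gaussian on the scale
$m^{3/2}$, so \eqref{eq:groth} gives $\E\Phi(D)\le Cm^{3/2}\sqrt{kn}$. As
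a function of the edges, $\Phi(D)$ is convex with Lipschitz constant
$Cm^{3/2}$. It therefore exceeds its mean by $t$ with probability at most
$\exp(-ct^2/m^3)$ \citep[Theorem~6.10]{blm13}. The matrices of rank at most
$2k$ and unit Frobenius norm have a $1/4$-net of size $\ee^{Ckn}$
\citep[Lemma~3.1]{cp11}. The difference of two of them is a sum of two
orthogonal matrices of rank at most $2k$, so the supremum of $\Phi$ over
them is at most twice its maximum on the net. Thus
$\Phi(\delta)\le Cm^{3/2}\sqrt{kn}\,\|\delta\|_F\le C\epsilon^2n^2$.

The right side of \eqref{eq:basic} is therefore at most $C\epsilon n^2$.
H\"older's inequality bounds the loss between groups by $C\epsilon^{2/3}$.
Pairs within groups and the exceptional events add at most $C\epsilon$.
\qed

\paragraph{Resolving the reflection about one half.}
We prove Proposition~\ref{prop:half}, with constants now depending also
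on $k$. The hypothesis says $m^3\log^2n=o(n)$. The estimates below hold
with probability tending to one, uniformly in $P$. Put
$b=\sqrt{10m\log n}$ and $\chi(t)=\min\{t^2,b^2\}$, and let
$\eta=\chi(\xi)-\E\chi(\xi)$ entrywise. Since
$\Prob(|\xi_{ih}|>b)\le2n^{-20}$, the entries of $\E[\eta,\xi]$ differ by
$o(1)$ from those of $\kappa_3(P)$, where $\kappa_3(p)=p(1-p)(1-2p)$ is
the third moment of the shared centered edge.

For $g\ne h$ the coordinates of $\eta_{gh}$ are independent and bounded by
$b^2$. A net argument gives $\|\eta\|\le Cb^2\sqrt n$, with the own-group
entries contributing at most $b^2\sqrt m$. As $\chi$ is $2b$-Lipschitz,
$\chi(\widehat\xi)-\eta$ is within Frobenius distance $Cb\sqrt{nm}$ of
$(P-P\circ P)T$, which has rank at most $k+k^2$. Let $\widehat\eta$ be
$\chi(\widehat\xi)$ minus its best approximation of that rank. Then
$\delta'=\widehat\eta-\eta$ satisfies $\|\delta'\|_F\le Cb^2\sqrt n$.

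For a sign vector $x$, the variable $x_g^\top\eta_{gh}$ is sub-Gaussian on
the scale $b^2\sqrt m$. Since $K^2\ge n$ eventually, the argument for
\eqref{eq:bern} gives, uniformly over sign vectors,
\[
 \|[\eta,\xi]-\E[\eta,\xi]\|_\square\le Cb^2m^{3/2}K\sqrt n,\quad
 \sum_{g\ne h}(x_g^\top\xi_{gh})^2\le Cm^2K^2,\quad
 \sum_{g\ne h}(x_g^\top\eta_{gh})^2\le Cb^4mK^2 .
\]
Bound the terms containing $\delta$ or $\delta'$ by Cauchy--Schwarz, using
$\sum(x_g^\top\delta_{gh})^2\le m\|\delta\|_F^2$ and the same bound for
$\delta'$. This gives
\[
 \|M-\kappa_2(P)\|_\square+\|[\widehat\eta,\widehat\xi]-\kappa_3(P)\|_\square
 \le C(mn)^{3/2}\log n+o(n^2)=o(n^2).
\]
Choose $\widehat P\in\mathcal P(k,\rho)$ to minimize the left side with
$\widehat P$ in place of $P$. The matrices with entries
$\kappa_2(\widehat p_{ij})-\kappa_2(p_{ij})$ and
$\kappa_3(\widehat p_{ij})-\kappa_3(p_{ij})$ have bounded rank and bounded
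entries. By \eqref{eq:groth}, their sums of squares between groups are
$o(n^2)$. The map $(\kappa_2,\kappa_3)$ is continuous and injective on
$[0,\rho]$ when $\rho<1$, so the loss tends to zero. \qed

\section{Which lists should be printed?}\label{sec:design}

Take bounded rank and a fixed $\rho\le1/2$. Any diverging number of
randomized questions gives consistency, while fixed lists need
$n^{1/2+o(1)}$ questions. Overlap is useful in the first case, where it
gives the factor $\log K$ in the rate. In the second case no pattern of
overlap improves the threshold of an equal partition by more than a power
of $\log n$. Some logarithm is needed in Theorem~\ref{thm:fix}(a) if it is
to cover all ranks. For $k\asymp n/\log n$, a fixed family of
$O(n/\log n)=o(\sqrt{kn})$ lists determines the graph and so allows
consistent estimation.

In a sparse network with $\log n\le n\rho\le n^{1-c}$, bounded rank
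requires $K/\log n\to\infty$, and this suffices. The questionnaire of
Section~\ref{sec:upper} mentions only $O(w/\rho)$ residents. It relies on
exact answers, and we have decoded it by exhaustive search. Independent
errors in the answers cannot help the estimator, so both lower bounds
also apply to noisy reports.

Two cases remain open for fixed questionnaires. For $1/2<\rho<1$ and
bounded rank, our bounds place the best exponent between $1/2$ and $2/3$.
For $\rho\to0$, the constants in Propositions~\ref{prop:shared}
and~\ref{prop:one} deteriorate, while \eqref{eq:weigh} with $s=n$ shows
that about $d=n\rho$ questions, up to logarithms, recover the contacts of
almost every node. Does every fixed questionnaire for a sparse network
need $\min\{d,\sqrt{kn}\}$ questions, up to logarithmic factors?

\appendix

\section{The variance explained by counts}\label{app:explained}

We first prove a bound that is sharp for dense graphs. A recursion then
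supplies the dependence on sparsity.

\subsection{Information about single edges}

\begin{lemma}[Sum of single-coordinate informations]\label{lem:single}
Let $(t_e)_{e\in E}$ be finitely many vectors in $\Z^D$ with
$\|t_e\|^2\le\sigma$, where $\sigma\ge1$. Let the $X_e$ be independent
$\Ber(q)$ variables and $Y_F=\sum_{e\in F}X_et_e$. Then
$\sum_{e\in E}I(X_e;Y_E)\le D\log(132\sigma)$.
\end{lemma}

\begin{proof}
Put $\lambda=q(1-q)$. Call $B\subseteq E$ free if its vectors are linearly
independent, and let $Z(F)$ be the sum of $\lambda^{|B|}$ over free
$B\subseteq F$. We claim that
\begin{equation}\label{eq:Z}
 -\tfrac D2\le H(Y_F)-\tfrac12\log Z(F)\le\tfrac D2\log(2\pi\ee\sigma).
\end{equation}
Add to $Y_F$ an independent uniform vector on the unit cube, and compare
with a Gaussian. This gives
$H(Y_F)\le\frac12\log\det\{2\pi\ee(I+\lambda\sum_Ft_et_e^\top)\}$. By the
Cauchy--Binet formula and Hadamard's inequality,
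$\det(I+\lambda\sum_Ft_et_e^\top)\le\sigma^DZ(F)$. This is the upper bound.

The lower bound uses Fourier inversion, in the manner of
\citet{halasz77}. Draw a free set $B\subseteq F$ with probability
$\lambda^{|B|}/Z(F)$, and put $b_e=\Prob(e\in B)$. Subadditivity of
entropy gives
\[
 \log Z(F)=H(B)+\E|B|\log\lambda\le\sum_eb_e\log(\lambda/b_e)+D .
\]
Let $\vartheta$ be uniform on $(\R/2\pi\Z)^D$. Since
$|1-q+q\ee^{\mathrm i\phi}|\le\ee^{-\lambda(1-\cos\phi)}$, every atom of
$Y_F$ has mass at most
\[
 \E_\vartheta\exp\Big\{-\E_B\sum_{e\in B}\frac\lambda{b_e}
   (1-\cos\langle\vartheta,t_e\rangle)\Big\}
 \le\exp\Big\{\E_B\log\E_\vartheta\prod_{e\in B}
   \ee^{-(\lambda/b_e)(1-\cos\langle\vartheta,t_e\rangle)}\Big\},
\]
by H\"older's inequality. For free $B$ the angles
$\langle\vartheta,t_e\rangle$ are independent and uniform, and
$\E\,\ee^{-a(1-\cos\phi)}\le a^{-1/2}$ for a uniform angle $\phi$. Hence
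$H(Y_F)\ge\frac12\sum_eb_e\log(\lambda/b_e)$, which proves \eqref{eq:Z}.

Split $E$ uniformly at random into $E_1,E_2$. With sums over disjoint
free sets $B,B'$,
\[
 \E\,Z(E_1)Z(E_2)\ge4^{-D}\sum\lambda^{|B|+|B'|},\qquad
 Z(E)^2\le\sum\lambda^{|B|+|B'|}(1+\lambda)^{|B|}.
\]
So some split has $Z(E_1)Z(E_2)\ge8^{-D}Z(E)^2$. Superadditivity on each
part, followed by \eqref{eq:Z}, gives
\[
 \sum_eI(X_e;Y_E)\le2H(Y_E)-H(Y_{E_1})-H(Y_{E_2})
 \le D\log(2\pi\ee^2\sqrt8\,\sigma).\qedhere
\]
\end{proof}

\subsection{Sparse edges}

\begin{proof}[Proof of Proposition~\ref{prop:explained}]
Write $I_e(F)=I(X_e;Y_F)$. Lemma~\ref{lem:single} with $D=nK$ and
$\sigma=2K$ gives
\begin{equation}\label{eq:dense}
 \sum_{e\in F}I_e(F)\le CnK\log(2K).
\end{equation}
Pinsker's inequality gives $V_e\le I_e/2$, which settles the case where
$q$ is bounded below. Assume now that $q$ is smaller than a suitable
absolute constant.

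For $e\in F$ let $f$ be the law of $Y_{F\setminus\{e\}}$, and let $\tau$
denote translation by $t_e$. For $q^{-1/4}\le\Lambda\le q^{-1/2}$ put
\[
 \delta_e^\Lambda(F)=\sum_y(\tau f-\Lambda f)_+(y),\qquad
 \omega(\Lambda)=\frac qn\max_F\sum_{e\in F}\delta_e^\Lambda(F).
\]
The posterior probability of $X_e=1$ is $\pi=q\tau f/\{(1-q)f+q\tau f\}$,
and $I_e=\E\KL(\pi\Vert q)$, with $\KL$ the binary divergence. Where
$\tau f>\Lambda f$ we have $\pi\ge q\Lambda/2$, so
$\KL(\pi\Vert q)\ge\pi\log(\pi/\ee q)\ge c\ell\pi$. Therefore
\begin{equation}\label{eq:cost}
 q\,\delta_e^\Lambda(F)\le CI_e(F)/\ell .
\end{equation}
Where $\tau f\le2\Lambda f$ we have $\pi\le4\sqrt q$, so
$(\pi-q)^2\le2\max\{\pi,q\}\KL(\pi\Vert q)\le8\sqrt q\,\KL(\pi\Vert q)$.
Elsewhere $(\pi-q)^2\le\pi$ and $\tau f\le2(\tau f-\Lambda f)$. Therefore
\begin{equation}\label{eq:V}
 V_e(F)\le8\sqrt q\,I_e(F)+2q\,\delta_e^\Lambda(F).
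\end{equation}

Next we show that, if $F$ is the disjoint union of $F_1$ and $F_2$,
\begin{equation}\label{eq:submult}
 \delta_e^{2\Lambda}(F)\le
 \delta_e^\Lambda(F_1\cup\{e\})\,\delta_e^\Lambda(F_2\cup\{e\}).
\end{equation}
Write $f=f_1*f_2$ accordingly, and put $r_a=(\tau f_a-\Lambda f_a)_+$.
Then $\tau f\le\Lambda f+r_1*f_2$. Since $\tau^{-1}r_1\le f_1$,
\[
 r_1*f_2=\tau^{-1}r_1*\tau f_2\le\Lambda f+\tau^{-1}r_1*r_2 .
\]
Together these prove \eqref{eq:submult}.

Suppose $2\Lambda\le q^{-1/2}$ and fix $F$. Let $z_e$ be the larger of the
two factors in \eqref{eq:submult}. Averaging over uniform random splits
shows that some split has $q\sum_{e\in F}z_e\le4n\omega(\Lambda)$. Pairs
with $z_e\le1/16$ then contribute at most $n\omega(\Lambda)/4$ to
$q\sum_e\delta_e^{2\Lambda}(F)$. The other pairs form a set $B$ with
$q|B|\le64n\omega(\Lambda)$. A nonnegative integer variable of mean $\mu$
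has entropy at most $1+\log(1+\mu)$, and the $nK$ entries of $Y_B$ have
total mean at most $2Kq|B|$. By superadditivity and concavity,
\[
 \sum_{e\in B}I_e(F)\le H(Y_B)\le nK\{1+\log(1+128\,\omega(\Lambda))\}.
\]
With \eqref{eq:cost} this gives
\[
 \omega(2\Lambda)\le\tfrac14\omega(\Lambda)
   +C\frac K\ell\log(\ee+\omega(\Lambda))\le\tfrac12\omega(\Lambda)+C'w .
\]
The last step uses $\log(\ee+\omega)\le\log(\ee+a)+\omega/a$ with
$a=4CK/\ell$.

By \eqref{eq:dense} and \eqref{eq:cost}, $\omega(q^{-1/4})\le CK\log(2K)$.
After $\lfloor\frac14\log_2(1/q)\rfloor$ doublings we reach a value
$\Lambda\le q^{-1/2}$ with $\omega(\Lambda)\le Cq^{1/4}K\log(2K)+Cw$.
Finally, $q^{1/4}K\log(2K)\le Cw$, because $q^{1/4}\ell\log(2\ell)$ is
bounded. Summing \eqref{eq:V} over $F$ completes the proof.
\end{proof}

\section{The report of one respondent}\label{app:one}

We add integer noise along a small set of nodes. This turns the report
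into a function of a real linear statistic with Gaussian noise, at a small
cost in information. In the real statistic we subtract the mean and bound
the remaining second-order effect. Put $W=10(\log n+2)$.

\subsection{A small set of nodes that represents all others}

The reverse Minkowski theorem \citep[Theorem~1.2]{rs24} states that if a
lattice $\mathcal L$ of rank at most $n$ has $\det\mathcal L'\ge1$ for all
sublattices $\mathcal L'$, then
$\sum_{y\in\mathcal L\setminus\{0\}}\ee^{-\pi W^2\|y\|^2}\le1/2$.

\begin{lemma}[Integer representation with short real parts]\label{lem:lattice}
For any set $N$ of nodes there are $S\subseteq N$ with $|S|\le CK\log n$,
a lattice $M\subseteq\Z^S$, and vectors $c_j\in\Z^S$ for $j\in N$, with
the following properties.
\begin{enumerate}
\item[(i)] $\sum_{l\in S}z_lt_l=0$ for $z\in M$, and
$\sum_{l\in S}c_{jl}t_l=t_j$ for $j\in N$.
\item[(ii)] Each $c_j$ is within distance one of the real span $M_\R$ of $M$.
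\item[(iii)] If $G$ is standard Gaussian on $M_\R$, then $2WG$ modulo $M$
has density at most $1+n^{-2}$ relative to the uniform law on $M_\R/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq N$ let $\Lambda(S)\subseteq\Z^N$ be the lattice of vectors
$z$ supported on $S$ with $\sum z_lt_l=0$. For a sublattice $M$ put
$\psi(M)=\log_2(\det M)^2-\rank M$, with $\det\{0\}=1$. Squared
determinants are positive integers, so $\psi$ attains its minimum over the
sublattices of $\Lambda(S)$. The inequality
$\det(M+M')\det(M\cap M')\le\det M\det M'$ of \citet{stuhler76} shows that
$\psi$ is submodular. Hence there is a largest minimizer $M(S)$, and
$M(S)\subseteq M(S')$ when $S\subseteq S'$. By minimality $M(S)$ contains
all integer points of its span.

Put $\Psi(S)=|S|+\psi(M(S))$. The lattice $\Lambda(S)$ has the same
determinant as its orthogonal lattice in $\Z^S$, whose span has a basis of
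at most $K$ zero-one vectors. So $\det\Lambda(S)\le n^{K/2}$ and
$0\le\Psi(S)\le K+K\log_2n$. For $j\notin S$ let $M'=M(S\cup\{j\})$ and
$M_0=M'\cap\Lambda(S)$. If $M_0=M'$, then $\Psi(S\cup\{j\})\ge\Psi(S)+1$.
Otherwise $\rank M'=\rank M_0+1$ and $\det M'\ge\det M_0$, because the
extra basis vector has a nonzero integer in coordinate $j$. In both cases
$\Psi$ does not decrease.

Call $\rank M(S\cup\{j\})-\rank M(S)$ the jump of $j$. Starting from the
empty set, keep adding a node whose jump is not one, as long as there is
such a node. A jump of zero raises $\Psi$ by at least one, so it occurs at
most $K+K\log_2n$ times. It raises the nonnegative integer
$|S|-\rank M(S)$ by one, while a jump of two or more lowers that integer.
So the process stops with $|S|\le2(K+K\log_2n)$. Let $M=M(S)$.

For $j\in S$ let $c_j$ be the coordinate vector $\mathbf e_j$. For
$j\notin S$ we have $M(S\cup\{j\})=M+\Z z$ for some $z$, and $z_j\ne0$ by
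maximality of $M$. Since $\psi(M+\Z z)\le\psi(M)$, the squared distance
from $z$ to $M_\R$ is at most two. Coordinate $j$ contributes $z_j^2$ to
it. After a change of sign, $z=\mathbf e_j-c_j$ with $c_j\in\Z^S$ within
distance one of $M_\R$. This proves (i) and (ii).

A primitive sublattice $\mathcal L'$ of the dual lattice $M^*$ has
determinant $\det M'/\det M$, where $M'=M\cap(\mathcal L')^\perp$. Since
$\psi(M')\ge\psi(M)$, this is at least $2^{-\rank\mathcal L'/2}$. The
reverse Minkowski theorem therefore applies to $\mathcal L=\sqrt2M^*$,
whose nonzero vectors have length at least one. By Poisson summation, the
density in (iii) is at most
$1+\sum_{y\in\mathcal L\setminus\{0\}}\ee^{-4\pi^2W^2\|y\|^2}\le1+n^{-2}$.
\end{proof}

\subsection{From unit shifts to derivatives}

For a density $g$ and a vector $a$, put
$\mathcal J_a(g)=\int(\partial_ag)^2/g$.

\begin{lemma}[Fisher information from a unit shift]\label{lem:fisher}
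Let $U$ have density $f$, let $G_0$ be an independent standard normal
variable, and let $g$ be the density of $U+WG_0a$. Then
$\mathcal J_a(g)\le Ch^2(U,U+a)+Cn^{-2}$.
\end{lemma}

\begin{proof}
Let $\phi$ be the density of $WG_0$. Put
$\beta(t)=\sum_{i\ge0}\phi'(t-i)$ for $t\le0$ and
$\beta(t)=-\sum_{i\ge1}\phi'(t+i)$ for $t>0$. Then
$|\beta(t)|\le C(1+|t|/W)\phi(t)$, because
$\phi(|t|+i)\le\phi(t)\ee^{-i^2/2W^2}$. Also
$\phi'(t)=\beta(t)-\beta(t-1)+\varepsilon(t)$, where $\varepsilon$ vanishes
outside $(0,1]$ and equals $\sum_{i\in\Z}\phi'(t+i)$ there. Poisson
summation gives $|\varepsilon|\le C\ee^{-W^2}$. With $f_t=f(\cdot-ta)$,
\[
 \partial_ag=\int\beta(t)(f_t-f_{t+1})\,dt+\int\varepsilon(t)f_t\,dt .
\]
Put $\mu(t)=\min\{\phi(t),\phi(t+1)\}$. Then $g=\int\phi(t)f_t\,dt$ and
$2g\ge\int\mu(t)(f_t+f_{t+1})\,dt$. Cauchy--Schwarz gives
\[
 \mathcal J_a(g)\le4\int\frac{\beta^2}\mu\int\frac{(f_0-f_1)^2}{f_0+f_1}
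   +2\int\frac{\varepsilon^2}\phi\le Ch^2(f_0,f_1)+Cn^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

\paragraph{Choosing the nodes.}
We use the following greedy selection three times. Given a variable $U_0$
and vectors $b_j$, choose $\lfloor|N|/8\rfloor$ nodes one at a time. Each
time add to the running sum the independent term $X_jb_j$, with
$X_j\sim\Ber(q)$, that raises its entropy most. Let $U$ be the final sum.
The increments \eqref{eq:increment} decrease as terms are added, so by
\eqref{eq:hell} every candidate that was not chosen satisfies
\begin{equation}\label{eq:greedy}
 h^2(U,U+b_j)\le C\{H(U)-H(U_0)\}/n .
\end{equation}

First take $U_0=0$ and $b_j=t_j$. This selects $B_0\subseteq N$. The sum
$\xi=\sum_{j\in B_0}X_jt_j$ has entropy at most $K\log(n+1)$, so
\begin{equation}\label{eq:smooth0}
 h^2(\xi,\xi+t_j)\le CK\log n/n,\qquad j\in N\setminus B_0 .
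\end{equation}
Apply Lemma~\ref{lem:lattice} to $N\setminus B_0$. Let $E$ be the
orthogonal complement of $M_\R$ in $\R^S$, and let $a_j$ be the projection
of $c_j$ onto $E$. Then $\|a_j\|\le1$ and $\dim E\le CK\log n$.

Next take $U_0$ standard Gaussian on $E$ and $b_j=a_j$. Select $B_1$ from
$N\setminus B_0$, and then start afresh to select $B_2$ from
$N\setminus(B_0\cup B_1)$. Let $J$ be the rest of $N$, so that
$|J|\ge|N|/2$. In both selections $H(U)-H(U_0)\le\frac12\dim E\,\log(1+n)$.
For $i=1,2$, let $\zeta_i$ be $\sum_{j\in B_i}X_ja_j$ plus an independent
Gaussian vector with covariance $(1+W^2)I_E$. Since $\|a_j\|\le1$,
\eqref{eq:greedy} and Lemma~\ref{lem:fisher} show that its density $f_i$
satisfies
\begin{equation}\label{eq:smooth1}
 \mathcal J_{a_j}(f_i)\le CK\log^2n/n,\qquad j\in J .
\end{equation}
Here and below we use that independent noise cannot increase Fisher
information.

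\paragraph{The cost of added noise.}
Let $G$ be standard Gaussian on $\R^S$, independent of everything else.
Let $\gamma_l$ be the integer nearest to $2WG_l$, and put
$\widetilde R=R+\sum_{l\in S}\gamma_lt_l$. The pair $(\widetilde R,\gamma)$
determines $R$, and $\gamma$ is independent of $s$. So
\begin{equation}\label{eq:pay}
 I(s;R\mid D)\le I(s;\widetilde R\mid D)+I(\gamma;\widetilde R\mid s)
 \le I(s;\widetilde R\mid D)+\sum_{l\in S}I(\gamma_l;\xi+\gamma_lt_l),
\end{equation}
where the second step uses the monotonicity of \eqref{eq:increment}.

Let $\pi_i=\Prob(\gamma_l=i)$, let $g_i$ be the law of $\xi+it_l$, and let
$\bar g=\sum_i\pi_ig_i$. We use the inequality
$\KL(f\Vert\bar g)\le\{2+\log\sup(f/\bar g)\}h^2(f,\bar g)$
\citep[Lemma~5]{bm98}. Here $g_i/\bar g\le1/\pi_i$ and
$\log(1/\pi_i)\le C(\log W+i^2/W^2)$. Convexity and the triangle
inequality give $h^2(g_i,\bar g)\le\E(i-\gamma_l)^2\,h^2(g_0,g_1)$. Hence
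\[
 I(\gamma_l;\xi+\gamma_lt_l)\le CW^2\log W\cdot h^2(\xi,\xi+t_l).
\]
By \eqref{eq:smooth0} and the bound on $|S|$, the sum in \eqref{eq:pay} is
at most $CK^2\log^5n/n$.

\paragraph{Removing the arithmetic.}
Put $z=\sum_{j\in N\setminus B_0}X_jc_j+2WG$. By
Lemma~\ref{lem:lattice}(i), $\widetilde R-\xi$ is obtained by rounding the
coordinates of $z$ and using them as coefficients of the $t_l$. It is a
function of $z$ modulo $M$. This class is described by the projection
\[
 Z=\sum_{j\in N\setminus B_0}X_ja_j+2WG_E
\]
of $z$ onto $E$, together with a point of $M_\R/M$. Given $s$ and $Z$,
that point has density at most $1+n^{-2}$, by
Lemma~\ref{lem:lattice}(iii). Since $\xi$ is independent of $(s,z)$,
\[
 I(s;\widetilde R\mid D)\le I(s;Z\mid D)+n^{-2}\le I(s;Z-g(D))+n^{-2}.
\]
The last step holds because $D$ is a function of $s$. Split the Gaussian
vector, using $4W^2\ge2(1+W^2)+2$. Up to a constant and further
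independent noise, $Z-g(D)$ is the sum of
\[
 Z_0=\sum_{j\in J}(X_j-q-x_j)a_j+\zeta_1+\zeta_2+G'
 \quad\text{and}\quad
 Z_1=\sum_{j\in J}x_ja_j-g(D)+G'',
\]
with $G',G''$ standard Gaussian on $E$. These two vectors are independent
given $s$. So $I(s;Z-g(D))\le I(s;Z_0)+I(s;Z_1)$, and
$I(s;Z_1)\le\frac12\E\|\sum_Jx_ja_j-g(D)\|^2$.

\paragraph{The centered statistic.}
It remains to bound $I(s;Z_0)$. Let $F_x$ be the density of $Z_0$ given
$x$, and let $\mathcal I_j(x)=\int(\partial_{x_j}F_x)^2/F_x$. Fix $j$, and
write $a=a_j$, $p=q+x_j$ and $f=f_1*f_2$. After dropping independent
summands we may replace $Z_0$ by $(X_j-p+G_0)a+\zeta_1+\zeta_2$, with
$G_0$ standard normal. Its density is $\int\mu_p(t)f(\cdot-ta)\,dt$, where
\[
 \mu_p(t)=(1-p)\varphi(t+p)+p\varphi(t+p-1)
\]
and $\varphi$ is the standard normal density. Integration by parts shows
that
\[
 \partial_p\mu_p=\beta_p'',\qquad
 \beta_p(t)=\int_0^1(1-p-y)\varphi(t+p-y)\,dy .
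\]
Since $p\in[\rho/4,3\rho/4]$, we have $|\beta_p|\le C\mu_p$. Move both
derivatives onto $f$ and apply Cauchy--Schwarz. Then use
$\partial_a^2f=\partial_af_1*\partial_af_2$, as in \citet{lt95}, and apply
Cauchy--Schwarz again. With \eqref{eq:smooth1} this gives
\[
 \mathcal I_j(x)\le C\int\frac{(\partial_a^2f)^2}f
 \le C\mathcal J_a(f_1)\mathcal J_a(f_2)\le\frac{CK^2\log^4n}{n^2}.
\]

Write $\Ent(V)=\E V\log V-\E V\log\E V$, so that
$I(s;Z_0)=\int\Ent(F_x(y))\,dy$. In the Lipschitz case use the logarithmic
Sobolev inequality $\Ent(\psi^2)\le C\E\|\nabla\psi\|^2$ on the cube, as in
\citet{alpc19}. It passes to $1$-Lipschitz images, and with
$\psi=\sqrt{F_x(y)}$ it gives $I(s;Z_0)\le C\sum_j\E\,\mathcal I_j(x)$.
In the independent case, tensorization of entropy reduces the problem to
one coordinate. For any law on $[-\rho/4,\rho/4]$ and a positive function
$\psi$ with maximum $\psi_*$ on that interval,
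\[
 \Ent(\psi^2)\le\E\{\psi^2\log(\psi^2/\psi_*^2)-\psi^2+\psi_*^2\}
 \le2\E(\psi_*-\psi)^2\le\int_{-\rho/4}^{\rho/4}(\psi')^2 .
\]
In both cases
$I(s;Z_0)\le C\sum_j\sup_x\mathcal I_j(x)\le CK^2\log^4n/n$. Together with
\eqref{eq:pay} this proves the proposition. \qed

\section*{Statement on AI use}
The results, proofs and text were produced by an AI system. The proofs
have not been refereed or checked by a proof assistant.

\end{document}
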